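\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\PP}{\mathbf P}
\newcommand{\M}{\mathrm M}
\newcommand{\St}{\mathrm S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ef}{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
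\newtheorem{col}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the sharp form of a nonlinear smallness condition\\ for the 3-D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chemin and Gallagher proved that the periodic, three dimensional Navier-Stokes equations have a global smooth solution if the initial data has scale invariant size $A$ and a nonlinear function of the data is smaller than $\exp(-CA^4\log^2A)$. We show that $\exp(-CA^2)$ is enough, with the nonlinear function measured in a weaker norm. The proof also lowers the exponent from four to two in their result on the whole space. On the torus the exponent two is optimal: with the threshold $\exp(-cA^2)$, the solutions come arbitrarily close to any prescribed smooth state in an arbitrarily short time. They therefore obey no a priori bound and, by the recent blow up theorem for the forced equations, arbitrarily small smooth forces make some of them singular.
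\end{abstract}

\section{Introduction}

This paper deals with large initial data for the incompressible Navier-Stokes equations on $\TT^3=(\R/2\pi\Z)^3$, which we write
\[
(NS)\quad\left\{\begin{array}{c}
\partial_tu-\Delta u+\PP(u\cdot\nabla u)=0\\
u_{|t=0}=u_0,
\end{array}\right.
\]
where $\PP=\Id-\nabla\Delta^{-1}\dive$ is the Leray projector. The data $u_0$ is always real, mean free, divergence free and in $H^{\frac12}$. It generates a unique maximal solution, which is smooth for positive times.

That solution is global if the data is small. This goes back to J.~Leray~\cite{leray}, and the norm was successively weakened by H.~Fujita and T.~Kato~\cite{fk}, T.~Kato~\cite{kato}, M.~Cannone, Y.~Meyer and F.~Planchon~\cite{cmp}, and H.~Koch and D.~Tataru~\cite{kt}. In~\cite{cg1}, J.-Y.~Chemin and I.~Gallagher found a condition of another nature. The data may have any size $A$, provided that an explicit approximate solution leaves an error $B$ which is small in terms of $A$. Our aim is to find out how small $B$ has to be.

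We need some notation, mostly taken from~\cite{cg1}. Let $\M$ be the average in the variable $x_3$, and write $\overline u=\M u$ and $\widetilde u=(\Id-\M)u$. We set
\[
\St(t)=e^{t\Delta},\qquad \cD F(t)=\int_0^t\St(t-s)F(s)\,ds,\qquad
Q(a,b)=\PP\dive(a\otimes b+b\otimes a).
\]
Functions on $\TT^3$ are identified with periodic functions on $\R^3$.

\begin{defi}
For $\sigma>0$, the Besov norms are
$\|h\|_{B^{-\sigma}_{p,q}}=\bigl\|t^{\frac\sigma2}\|\St(t)h\|_{L^p}\bigr\|_{L^q(\R^+,\frac{dt}t)}$.
The Carleson norm and the Koch-Tataru norm of a function on $\R^+\times\R^3$ are
\[
\|u\|_{\cC}=\sup_{x\in\R^3,\,r>0}\Bigl(r^{-3}\int_0^{r^2}\!\!\int_{|y-x|\le r}|u(t,y)|^2dy\,dt\Bigr)^{\frac12},
\qquad
\|u\|_X=\|u\|_\cC+\sup_{t>0}t^{\frac12}\|u(t)\|_{L^\infty}.
\]
\end{defi}

Given $u_0$, let $u_F(t)=\St(t)\widetilde u_0$ and $f=-\M\PP(u_F\cdot\nabla u_F)$. Let $u_{2D}$ be the global solution, with three components and independent of $x_3$, of
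\[
(NS2D)\quad\left\{\begin{array}{c}
\partial_tv-\Delta v+\PP(v\cdot\nabla v)=f\\
v_{|t=0}=v_0,
\end{array}\right.
\]
for $v_0=\overline u_0$. The approximate solution is $u_F+u_{2D}$, and the error it leaves is
\[
F=-(\Id-\M)\PP(u_F\cdot\nabla u_F)-Q(u_{2D},u_F).
\]

\begin{defi}\label{defJ}
For positive $A$ and $B$, we denote by $\cJ(A,B)$ the set of data $u_0$ such that
\begin{align*}
({\rm H}1)\qquad&\|\overline u_0\|_{L^2(\TT^2)}+\|f\|_{L^1(\R^+;L^2(\TT^2))+L^2(\R^+;\dot H^{-1}(\TT^2))}\le A,\\
({\rm H}2)\qquad&\|\widetilde u_0\|_{B^{-1}_{\infty,2}}\le A,\\
({\rm H}3)\qquad&\|\cD F\|_{\cC}\le B.
\end{align*}
For $3<p\le\infty$, the set $\cI_p(A,B)$ of~\cite{cg1} is obtained by measuring $f$ in $L^1(\R^+;L^2(\TT^2))$ in {\rm(H1)} and replacing {\rm(H3)} by
$\|F\|_{L^1(\R^+;B^{-1+3/p}_{p,2})}\le B$.
\end{defi}

The main theorem of~\cite{cg1} gives global existence for data in $\cI_p(A,B)$, with $6<p<\infty$, when
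\begin{equation}\label{old}
B\exp\bigl(C_0A^2(1+A\log(e+A))^2\bigr)\le C_0^{-1}.
\end{equation}
We call a force \emph{admissible} if it is smooth, mean free and compactly supported in $]0,1[\times\TT^3$. Our main result is the following.

\begin{theo}\label{main}
There is a constant $C_0$ with the following property. Assume that
\begin{equation}\label{small}
B\exp(C_0A^2)\le C_0^{-1}.
\end{equation}
Then every $u_0$ in $\cJ(A,B)$ generates a unique global solution $u$ of $(NS)$ in
$C_b(\R^+;H^{\frac12})\cap L^2(\R^+;H^{\frac32})$, and
\begin{equation}\label{bounds}
\|u-u_F-u_{2D}\|_X\le B^{\frac14},\qquad \|u\|_X\le C_0\exp(C_0A^2).
\end{equation}
The same holds if $(NS)$ has a right-hand side $\PP g$, with $g$ admissible and $\|g\|_{L^1(\R^+;H^2)}\le B$.
\end{theo}

\head{Remarks}

\noindent 1) By Minkowski's inequality and the Besov embedding,
\[
\|\cD F\|_\cC\le C\|\cD F\|_{L^2(\R^+;L^\infty)}\le C\|F\|_{L^1(\R^+;B^{-1}_{\infty,2})}
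\le C'\|F\|_{L^1(\R^+;B^{-1+3/p}_{p,2})}.
\]
So $\cI_p(A,B)\subset\cJ(A,C'B)$. Theorem~\ref{main} thus replaces $A^4\log^2A$ by $A^2$ in~\eqref{old}, for all $p$ in $]3,\infty]$.

\smallskip\noindent 2) The exponent two was known for small perturbations of two dimensional flows: D.~Iftimie~\cite{iftimie} requires $\widetilde u_0$ itself to be smaller than $\exp(-C\|\overline u_0\|_{L^2}^2)$ in an anisotropic norm (see also~\cite{gallagher}). Here both parts of the data may be large. Other classes of large data rely on a particular structure, such as slow variation~\cite{cgp}, fast oscillation~\cite{krz} or two small components~\cite{fujii}. We do not claim to recover them.

\medskip
On $\R^3$, it is proved in~\cite{cg2} that the solution is global if $\PP(\St(t)u_0\cdot\nabla\St(t)u_0)$ is smaller than $C_0^{-1}\exp(-C_0\|u_0\|^4_{\dot B^{-1}_{\infty,2}})$, in a norm which controls the left-hand side of~\eqref{smallR3} below. Our proof improves that result as well.

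\begin{col}\label{whole}
There is a constant $C_0$ such that every divergence free $u_0$ in $\dot H^{\frac12}(\R^3)$ with
\begin{equation}\label{smallR3}
\bigl\|\cD\PP\bigl(\St(\cdot)u_0\cdot\nabla\St(\cdot)u_0\bigr)\bigr\|_\cC\le C_0^{-1}\exp\bigl(-C_0\|u_0\|^2_{\dot B^{-1}_{\infty,2}}\bigr)
\end{equation}
generates a unique global solution in $C_b(\R^+;\dot H^{\frac12})\cap L^2(\R^+;\dot H^{\frac32})$.
\end{col}

Our second theorem shows that~\eqref{small} is optimal up to the value of $C_0$. Beyond that threshold the solutions can approach any state, even if the data lies in the smaller class $\cI_\infty$.

\begin{theo}\label{sharp}
There is a constant $C_1$ with the following property. Assume that
\begin{equation}\label{large}
A\ge C_1\quad\hbox{and}\quad B\exp(A^2/C_1)\ge1.
\end{equation}
Let $w$ be a smooth, mean free, divergence free vector field on $\TT^3$, and let $s$ and $\eps$ be positive. Then there are a trigonometric polynomial $u_0$ in $\cI_\infty(A,B)$ and a time $t_0\le\eps$ such that the solution $u$ of $(NS)$ is smooth on $[0,t_0]$ and
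\[
\|u(t_0)-w\|_{H^s}\le\eps.
\]
\end{theo}

\begin{col}\label{blow}
Assume~\eqref{large}.

\noindent{\rm(i)} There are global smooth solutions of $(NS)$, with data in $\cI_\infty(A,B)$, for which $\|u(1)\|_{L^\infty}$ is arbitrarily large.

\noindent{\rm(ii)} For all positive $s$ and $\eps$, there are a smooth $u_0$ in $\cI_\infty(A,B)$ and an admissible force $g$ with $\|g\|_{L^1(\R^+;H^s)}\le\eps$, such that the solution blows up before time one.
\end{col}

\head{Remarks}

\noindent 1) By (i), no bound of the type~\eqref{bounds} survives if $A^2$ is replaced by $o(A^2)$ in~\eqref{small}. By (ii), global existence under small forces does not survive either. Part (ii) uses the forced blow up theorem of the preprints~\cite{openai,leiren}, recalled in Section~\ref{seccol}. Nothing else in this paper depends on that theorem.

\smallskip\noindent 2) We do not prove blow up without a force. Theorem~\ref{sharp} does show that global existence in one class $\cI_\infty(A,B)$ satisfying~\eqref{large} would imply global existence for a dense set of smooth data. Optimality is not claimed within $\cI_p$ for finite $p$, nor on $\R^3$.

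\smallskip\noindent 3) The closest result to Theorem~\ref{sharp} is due to S.~Palasek~\cite{palasek}, who approximates arbitrarily large shear flows from a fixed ball of $B^{-1}_{\infty,1}$, and expects that other targets are possible. We use his mechanism, an iterated transfer from high to low frequencies. It builds on~\cite{bp,cp} and on the rank one decompositions of convex integration~\cite{dls}. The new point is that the cascade can be started by an exponentially small error. We place in front of it about $A^2$ shear flows of fixed size, which hardly interact with each other, and which amplify a small remainder geometrically.

\medskip
To prove Theorem~\ref{main} we write, as in~\cite{cg1}, $u=U+R$ with $U=u_F+u_{2D}$. Then
\[
(PNS)\qquad \partial_tR-\Delta R+Q(U,R)+\PP(R\cdot\nabla R)=F+\PP g,\qquad R_{|t=0}=0.
\]
The exponents in~\cite{cg1} and~\cite{cg2} come from Gronwall weights containing $\|u_{2D}\|^2_{L^\infty}$ and $t\|u_F\|^4_{L^\infty}$ respectively. We avoid both. For the linearized system we estimate the Carleson norm alone, one parabolic cylinder at a time, by a weighted energy estimate in $H^{-1}$. Thanks to a cancellation, this only involves the energy of $u_{2D}$. The $L^\infty$ part of the norm is recovered afterwards, at a cost which is polynomial in $\|U\|_X$. The following rough two dimensional bound is then sufficient.

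\begin{theo}\label{twod}
Let $v$ solve $(NS2D)$ with a mean free $v_0$ and a force $f=\PP\dive\Sigma$, where $\Sigma$ is smooth on $]0,\infty[\times\TT^2$. Assume that
\[
\|v_0\|_{L^2}+\|f\|_{L^1(\R^+;L^2)+L^2(\R^+;\dot H^{-1})}\le A,\qquad
\sup_{t>0}\bigl(t\|\Sigma(t)\|_{L^\infty}+t^{\frac32}\|\nabla\Sigma(t)\|_{L^\infty}\bigr)\le A^2.
\]
Then $\|v\|_X\le Ce^{CA^2}$, for a universal constant $C$.
\end{theo}

Section~\ref{secnot} collects some facts on the space $X$. Theorem~\ref{twod} is proved in Section~\ref{sec2d}, and the linearized system is studied in Section~\ref{seclin}. Theorem~\ref{main} and Corollary~\ref{whole} follow in Section~\ref{secend}. Section~\ref{secsharp} contains the proofs of Theorem~\ref{sharp} and Corollary~\ref{blow}.

\section{Notation and useful results on the Koch-Tataru space}\label{secnot}

Unless otherwise stated, $C$ is a universal constant and $a\lesssim b$ means $a\le Cb$. We write
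\[
a\odot b=a\otimes b+b\otimes a,\qquad \Sigma:\nabla\psi=\sum_{i,j}\Sigma_{ij}\partial_i\psi_j,\qquad \cB(a,b)=-\tfrac12\cD Q(a,b).
\]
The norms of $u$ in $\cC_T$ and $X_T$ are those of ${\bf 1}_{t<T}\,u$ in $\cC$ and $X$. The operator $\St(t)\PP\dive$ is the convolution with a kernel bounded by $C(\sqrt t+|x|)^{-4}$, so that
\begin{equation}\label{oseen}
\|\St(t)\PP\dive\Sigma\|_{L^\infty}\lesssim t^{-\frac12}\|\Sigma\|_{L^\infty}.
\end{equation}
We shall use the bilinear estimate of~\cite[Lemmas 3.1 and 3.2]{kt}: for $0<T\le\infty$,
\begin{equation}\label{KT}
\|\cB(a,b)\|_{X_T}\lesssim\|a\|_{X_T}\|b\|_{X_T}.
\end{equation}

For a periodic function $u$, the supremum over $r\ge1$ in the definition of $\|u\|_{\cC_T}$ is comparable to $\|u\|_{L^2([0,T]\times\TT^3)}$. Using H\"older's inequality for $r\le1$, we get
\begin{align}
\|u\|_{\cC_T}&\lesssim\|u\|_{L^4([0,T];L^6(\TT^3))}+\|u\|_{L^2([0,T]\times\TT^3)},\label{car3}\\
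\|v\|_{\cC_T}&\lesssim\|v\|_{L^4([0,T]\times\TT^2)}+\|v\|_{L^2([0,T]\times\TT^2)}\quad\hbox{if }\partial_3v=0.\label{car2}
\end{align}
On $\R^3$, inequality~\eqref{car3} holds without its last term. The next lemma recovers the norm of $X$ from the Carleson norm.

\begin{lemma}\label{interp}
Let $W=\cD\PP\dive\Sigma$ belong to $X_T$. For all $\eta$ in $]0,\frac12]$,
\[
\|W\|_{X_T}\lesssim\eta\sup_{0<t<T}t\|\Sigma(t)\|_{L^\infty}+\eta^{-\frac52}\|W\|_{\cC_T}.
\]
\end{lemma}

\head{Proof of Lemma~\ref{interp}}
Fix $t<T$ and let $I=[t-2\eta^2t,t-\eta^2t]$, which is contained in $[t/2,t]$. For $s$ in $I$, Duhamel's formula and~\eqref{oseen} give
\[
\|W(t)-\St(t-s)W(s)\|_{L^\infty}\lesssim\eta\,t^{-\frac12}\sup_{0<t'<T}t'\|\Sigma(t')\|_{L^\infty}.
\]
By Jensen's inequality, and covering $\R^3$ by balls of radius $\sqrt t$, we have for all $x$
\[
\frac1{|I|}\int_I|\St(t-s)W(s)|^2(x)\,ds\lesssim\eta^{-5}t^{-\frac52}\int_0^t\!\!\int_{\R^3}e^{-\frac{|x-y|^2}{4t}}|W(s,y)|^2dy\,ds
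\lesssim\eta^{-5}t^{-1}\|W\|_{\cC_T}^2.
\]
The lemma follows by averaging over $I$.\ef

\section{A pointwise estimate in dimension two}\label{sec2d}

In this section we prove Theorem~\ref{twod}. Mean free functions on $\TT^2$ satisfy
\begin{equation}\label{GN}
\|h\|_{L^4}^2\lesssim\|h\|_{L^2}\|\nabla h\|_{L^2},\quad
\|h\|_{L^\infty}^2\lesssim\|h\|_{L^2}\|\Delta h\|_{L^2},\quad
\|\St(t)h\|_{L^\infty}\lesssim t^{-\frac12}\|h\|_{L^2}.
\end{equation}
The solution $v$ is smooth for $t>0$, and the energy estimate reads
\begin{equation}\label{energy}
\|v\|_{L^\infty(\R^+;L^2)}+\|\nabla v\|_{L^2(\R^+;L^2)}\lesssim A.
\end{equation}
With~\eqref{car2}, \eqref{GN} and Poincar\'e's inequality, this gives $\|v\|_\cC\lesssim A$.

It remains to bound $t^{\frac12}\|v(t)\|_{L^\infty}$. The assumptions, as well as~\eqref{oseen}, \eqref{GN} and~\eqref{energy}, are invariant under the scaling of the equation, which only changes the period. So we may suppose that $t=1$. On $[\frac12,1]$ we write $v=v_1+v_2$, with
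\[
v_1(t)=\int_{\frac12}^t\St(t-s)f(s)\,ds.
\]
By~\eqref{oseen} we have $\|v_1\|_{L^\infty}+\|\nabla v_1\|_{L^\infty}\lesssim A^2$. By the energy estimate for the heat equation, $v_1$ satisfies~\eqref{energy} on $[\frac12,1]$, and so does $v_2$. In particular $\|\nabla v_2(t_0)\|_{L^2}\lesssim A$ for some $t_0$ in $[\frac12,\frac34]$. Now
\[
\partial_tv_2-\Delta v_2=-\PP(v\cdot\nabla v_2+v\cdot\nabla v_1).
\]
We multiply by $-\Delta v_2$ and integrate by parts in the first term on the right, using $\dive v=0$. This gives
\[
\frac12\frac d{dt}\|\nabla v_2\|_{L^2}^2+\|\Delta v_2\|_{L^2}^2\lesssim\|\nabla v\|_{L^2}\|\nabla v_2\|_{L^4}^2+A^3\|\Delta v_2\|_{L^2},
\]
hence by~\eqref{GN}
\[
\frac d{dt}\|\nabla v_2\|_{L^2}^2+\|\Delta v_2\|_{L^2}^2\lesssim\|\nabla v\|_{L^2}^2\|\nabla v_2\|_{L^2}^2+A^6.
\]
Gronwall's lemma, \eqref{energy} and the second inequality of~\eqref{GN} yield
\[
\|\nabla v_2\|_{L^\infty([t_0,1];L^2)}+\|v_2\|_{L^4([t_0,1];L^\infty)}\le Ce^{CA^2}.
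\]
Since $\|v\cdot\nabla v\|_{L^2}\le\|v\|_{L^\infty}\|\nabla v_2\|_{L^2}+\|v\|_{L^2}\|\nabla v_1\|_{L^\infty}$, a bound of the same form holds for $v\cdot\nabla v$ in $L^4([t_0,1];L^2)$. The last inequality of~\eqref{GN} then gives
\[
\|v_2(1)\|_{L^\infty}\lesssim\|v_2(t_0)\|_{L^2}+\int_{t_0}^1(1-s)^{-\frac12}\|v\cdot\nabla v(s)\|_{L^2}\,ds\le Ce^{CA^2}.
\]
Theorem~\ref{twod} is proved.\ef

\section{Study of the linearized system}\label{seclin}

We consider a vector field $U=a+v$ on $\R^+\times\R^3$ such that, for some $\Lambda\ge1$,
\[
\|a\|_{L^2(\R^+;L^\infty)}\le A\quad\hbox{and}\quad\sup_{t>0}t^{\frac12}\|U(t)\|_{L^\infty}\le\Lambda.
\]
There are two settings. In the first one, $v=0$. In the second one, all the vector fields are periodic, and $v$ is mean free, divergence free, independent of $x_3$ and smooth for $t>0$, with
\[
\|v\|_{L^\infty(\R^+;L^2(\TT^2))}+\|\nabla v\|_{L^2(\R^+;L^2(\TT^2))}\le A.
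\]

\begin{theo}\label{linear}
In either setting, let $T$ be finite and let $R$ and $H$ in $X_T$ satisfy $R=H+2\cB(U,R)$. Then
\[
\|R\|_{X_T}\le C\Lambda^{\frac52}e^{CA^2}\|H\|_{X_T}.
\]
\end{theo}

The main step is the following estimate, which does not involve $\Lambda$. Its proof is given at the end of the section.

\begin{prop}\label{carleson}
Under the same assumptions, $W=R-H$ satisfies $\|W\|_{\cC_T}\le Ce^{CA^2}\|H\|_{\cC_T}$.
\end{prop}

\head{Proof of Theorem~\ref{linear}}
We have $W=-\cD\PP\dive(U\odot R)$. Lemma~\ref{interp} and Proposition~\ref{carleson} give
\[
\|R\|_{X_T}\le\|H\|_{X_T}+C\eta\Lambda\|R\|_{X_T}+C\eta^{-\frac52}e^{CA^2}\|H\|_{X_T},
\]
and we choose $\eta=(2C\Lambda)^{-1}$.\ef

Proposition~\ref{carleson} requires two lemmas. If $b$ does not depend on $x_3$, we denote by $[b]_p$ the supremum of the norms $\|b\|_{L^p(q)}$ over all squares $q\subset\R^2$ of side $2\pi$ parallel to the axes.

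\begin{lemma}\label{trilinear}
Let $v$ be smooth, divergence free, independent of $x_3$ and bounded with its derivatives. Set $\mu=[v]_2+[\nabla v]_2$. On $\R^3$ as well as on $\TT^3$, we have
\begin{equation}\label{prod}
\|v\,h\|_{L^2}^2\lesssim[v]_2\,\mu\,\|h\|_{L^2}\|h\|_{H^1}
\end{equation}
for all $h$ in $H^1$. If $\psi\in H^2$ is divergence free, then
\begin{equation}\label{cancel}
\Bigl|\int\bigl(v\odot(1-\Delta)\psi\bigr):\nabla\psi\,dx\Bigr|\lesssim\mu\,\|\psi\|_{H^1}\|\psi\|_{H^2}.
\end{equation}
\end{lemma}

\head{Proof of Lemma~\ref{trilinear}}
On each square we have Ladyzhenskaya's inequality $\|h\|_{L^4(q)}^2\lesssim\|h\|_{L^2(q)}\|h\|_{H^1(q)}$. We apply it for fixed $x_3$, sum over a tiling by squares and integrate in $x_3$. This gives
\begin{equation}\label{lady}
\int|b||h|^2dx\lesssim[b]_2\|h\|_{L^2}\|h\|_{H^1}.
\end{equation}
Taking $b=|v|^2$ and using $[v]_4^2\lesssim[v]_2\mu$, we find~\eqref{prod}. Next we integrate by parts, using $\dive v=0$ in the first line below and $\dive\psi=0$ in the second. With summation over repeated indices,
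\begin{align*}
\int v_i\,(1-\Delta)\psi_j\,\partial_i\psi_j&=\int\partial_kv_i\,\partial_k\psi_j\,\partial_i\psi_j,\\
\int v_j\,(1-\Delta)\psi_i\,\partial_i\psi_j&=\int\partial_kv_j\,\partial_k\psi_i\,\partial_i\psi_j-\int\partial_iv_j\,(\psi_i\psi_j+\partial_k\psi_i\,\partial_k\psi_j).
\end{align*}
So~\eqref{cancel} follows from~\eqref{lady} with $b=|\nabla v|$.\ef

To localize we use the weight $\phi(x)=(1+|x|^2)^{-1}$. It belongs to $L^2(\R^3)$. Its inverse is a polynomial, which makes the commutator with the Leray projector explicit.

\begin{lemma}\label{commut}
The operator $\cT\Psi=\phi^{-1}\nabla\PP(\phi\Psi)-\nabla\PP\Psi$ is bounded on $H^1(\R^3)$.
\end{lemma}

\head{Proof of Lemma~\ref{commut}}
Let $m(\xi)$ be the symbol of $\nabla\PP$. It is homogeneous of degree one and smooth away from the origin. Its distributional derivatives of order at most two are therefore functions, with $|\nabla m|\lesssim1$ and $|\Delta m|\lesssim|\xi|^{-1}$. If $\Psi$ is a Schwartz function and $h=\phi\Psi$, then
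\[
\widehat{\cT\Psi}=-\Delta(m\widehat h)+m\Delta\widehat h=-2\nabla m\cdot\nabla\widehat h-(\Delta m)\widehat h.
\]
Hardy's inequality $\||\xi|^{-1}\widehat h\|_{L^2}\le2\|\nabla\widehat h\|_{L^2}$ gives
$\|\cT\Psi\|_{H^1}\lesssim\|xh\|_{H^1}+\|h\|_{L^2}\lesssim\|\Psi\|_{H^1}$.\ef

\head{Proof of Proposition~\ref{carleson}}
We first consider a cylinder of center $x_0$ and radius $r$, with $r$ arbitrary in the first setting and $r\le1$ in the second. We replace each vector field $h$ by $rh(r^2t,x_0+rx)$, and $T$ by $\min(1,T/r^2)$. This reduces matters to the unit cylinder. The period of $v$ is now at least $2\pi$, so with the notation of Lemma~\ref{trilinear},
\begin{equation}\label{coeff}
[v(t)]_2\le A\quad\hbox{and}\quad\int_0^T\gamma(t)^2dt\lesssim A^2,\quad\hbox{where}\quad\gamma(t)=\|a(t)\|_{L^\infty}+\mu(t).
\end{equation}
Summing over unit balls gives $\|\phi h\|_{L^2([0,T]\times\R^3)}\lesssim\|h\|_{\cC_T}$ for any $h$. It is thus enough to prove that $Y=\phi W$ satisfies
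\begin{equation}\label{goal}
\|Y\|_{L^2([0,T];L^2)}\le Ce^{CA^2}\|\phi H\|_{L^2([0,T];L^2)}.
\end{equation}
Testing the equation of $W$ against $\phi\Psi$, we find
\begin{equation}\label{weak}
\langle\partial_tY-\Delta Y,\Psi\rangle=\int Y\cdot\Bigl(2\frac{\nabla\phi}\phi\cdot\nabla\Psi+\frac{\Delta\phi}\phi\Psi\Bigr)
+\int\bigl(U\odot(Y+\phi H)\bigr):\Gamma,
\end{equation}
where $\Gamma=\nabla\PP\Psi+\cT\Psi$. The tensor $U\odot(Y+\phi H)=\phi\,U\odot R$ belongs to $L^1([0,T];L^2)$. Indeed $\phi R$ is in $L^2([0,T];L^2)$, while $\phi v$ is bounded in $L^2$ and $R$ is in $L^1([0,T];L^\infty)$. So $Y\in L^2([0,T];L^2)$ solves a heat equation with zero data and a source in $L^1([0,T];H^{-1})$. It is then continuous with values in $H^{-1}$, and we may take $\Psi=(1-\Delta)^{-1}Y$ in~\eqref{weak}. Let us set
\[
y=\|Y\|_{H^{-1}}=\|\Psi\|_{H^1},\qquad z=\|Y\|_{L^2}=\|\Psi\|_{H^2},\qquad\omega=\|\phi H\|_{L^2}.
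\]
The left-hand side of~\eqref{weak} is $\frac12(y^2)'+z^2-y^2$, and the first integral on the right is bounded by $Cyz$. By Lemma~\ref{commut} we have $\|\Gamma\|_{L^2}\lesssim y$ and $\|\Gamma\|_{H^1}\lesssim z$. Hence, using~\eqref{prod} in the second line,
\begin{align*}
\Bigl|\int\bigl(a\odot(Y+\phi H)\bigr):\Gamma\Bigr|&\lesssim\|a\|_{L^\infty}(z+\omega)y,\\
\Bigl|\int(v\odot\phi H):\Gamma\Bigr|&\lesssim\omega(A\mu yz)^{\frac12}\le A\omega^2+\mu yz.
\end{align*}
We split the remaining term as
\[
\int(v\odot Y):\Gamma=\int(v\odot Y):\cT\Psi+\int\bigl(v\odot(\Id-\PP)Y\bigr):\nabla\PP\Psi+\int(v\odot\PP Y):\nabla\PP\Psi.
\]
Each of these integrals is bounded by $C\mu yz$. For the first one, \eqref{prod} and Lemma~\ref{commut} give $\|v\,\cT\Psi\|_{L^2}\lesssim\mu y$. For the second one, \eqref{prod} gives $\|v\,\nabla\PP\Psi\|_{L^2}\lesssim\mu z$. Moreover $\dive Y=\phi^{-1}\nabla\phi\cdot Y$ because $W$ is divergence free, and $\phi^{-1}\nabla\phi$ is bounded and Lipschitz, so
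\[
\|(\Id-\PP)Y\|_{L^2}^2\le\|Y\|_{H^{-1}}^2+\|\dive Y\|_{H^{-1}}^2\lesssim y^2.
\]
For the third one we apply~\eqref{cancel} to $\psi=\PP\Psi$. Collecting these estimates and using Young's inequality, we obtain
\begin{equation}\label{gron}
(y^2)'+\tfrac12z^2\le C(1+\gamma^2)y^2+C(1+A)\omega^2.
\end{equation}
As $y(0)=0$ and $T\le1$, Gronwall's lemma and~\eqref{coeff} prove~\eqref{goal}.

We are left with the radii $r\ge1$ in the periodic setting. By the observation preceding~\eqref{car3}, it suffices to prove~\eqref{goal} on $\TT^3$, in the original variables and with $\phi=1$. The bounds~\eqref{coeff} hold for every $T$, by Poincar\'e's inequality. We repeat the computation above, in which $\cT$, $(\Id-\PP)Y$ and the first integral in~\eqref{weak} now vanish. Since $W$ is mean free, we have $z^2-y^2\ge\frac12z^2$. We therefore get~\eqref{gron} with $\gamma^2$ in place of $1+\gamma^2$, and Gronwall's lemma gives a bound independent of $T$.\ef

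\section{End of the proof of Theorem~\ref{main}}\label{secend}

Let $u_0$ be in $\cJ(A,B)$. Assumption (H2) means that $\|u_F\|_{L^2(\R^+;L^\infty)}\le A$. Since $\|u_F(t)\|_{L^\infty}$ is nonincreasing, it follows that
\[
t^{\frac12}\|u_F(t)\|_{L^\infty}\le A\quad\hbox{and}\quad t\|\nabla u_F(t)\|_{L^\infty}\lesssim A.
\]
So Theorem~\ref{twod} applies to $u_{2D}$, with $\Sigma=-\M(u_F\otimes u_F)$ and $CA$ in place of $A$. We get
\begin{equation}\label{UX}
\|u_F\|_X+\|u_{2D}\|_X\le\Lambda=Ce^{CA^2}.
\end{equation}
By~\eqref{KT}, the field $\cD F=(\Id-\M)\cB(u_F,u_F)+2\cB(u_F,u_{2D})$ belongs to $X$. Moreover $F$ is of the form $\PP\dive\Sigma$ with $t\|\Sigma(t)\|_{L^\infty}\lesssim\Lambda^2$. Lemma~\ref{interp} with $\eta=B^{\frac27}$, together with (H3), gives
\[
\|\cD F\|_X\lesssim\Lambda^2B^{\frac27}.
\]
The force satisfies $\|\cD\PP g(t)\|_{L^\infty}\lesssim e^{-t}\|g\|_{L^1(\R^+;H^2)}$, so that $\|\cD\PP g\|_X\lesssim B$.

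Let $u$ be the maximal solution, defined on $[0,T^\star[$. By the local theory~\cite{fk,kato,lemarie}, for $T<T^\star$ it belongs to $L^4([0,T];L^6)$, it is continuous from $]0,T]$ to $L^\infty$, and $t^{\frac12}\|u(t)\|_{L^\infty}$ is bounded on $]0,T]$. If $T^\star$ is finite, then $\|u(t)\|_{L^\infty}$ is unbounded near $T^\star$. The field $R=u-U$ satisfies the integral form of $(PNS)$,
\[
R=H+2\cB(U,R)\quad\hbox{with}\quad H=\cD F+\cD\PP g+\cB(R,R).
\]
By~\eqref{car3} and~\eqref{UX}, the function $\beta(T)=\|R\|_{X_T}$ is finite on $]0,T^\star[$. It is continuous there, because $R$ is continuous with values in $L^\infty$.

Let us check that $\beta(T)$ tends to zero with $T$. This is true of $\|R\|_{\cC_T}$, by~\eqref{car3} for $u$ and $u_F$ and by~\eqref{car2} for $u_{2D}$. For small times $g$ vanishes, so
\[
R=\cD\PP\dive\Sigma\quad\hbox{with}\quad\Sigma=u_{2D}\otimes u_{2D}+\M(u_F\otimes u_F)-u\otimes u,
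\]
and $t\|\Sigma(t)\|_{L^\infty}$ is bounded. We apply Lemma~\ref{interp}, letting first $T$ and then $\eta$ go to zero.

We now use Theorem~\ref{linear} with $a=u_F$ and $v=u_{2D}$, which is possible by~\eqref{energy}. With~\eqref{KT} it gives, for all $T<T^\star$,
\[
\beta(T)\le\Lambda_1\bigl(B^{\frac27}+\beta(T)^2\bigr),\quad\hbox{where}\quad\Lambda_1=Ce^{CA^2}\ge1.
\]
If $C_0$ is large, \eqref{small} implies $2\Lambda_1B^{\frac1{28}}<1$, and in particular $4\Lambda_1^2B^{\frac27}<1$. Then $\beta$ cannot take the value $2\Lambda_1B^{\frac27}$. By continuity,
\[
\beta(T)\le2\Lambda_1B^{\frac27}\le B^{\frac14}\quad\hbox{for all }T<T^\star.
\]
Together with~\eqref{UX}, this shows that $T^\star=\infty$ and proves~\eqref{bounds}. Finally the energy inequality provides a time larger than one at which $u$ is small in $H^{\frac12}$. The small data theorem then gives $u\in C_b(\R^+;H^{\frac12})\cap L^2(\R^+;H^{\frac32})$.\ef

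\head{Proof of Corollary~\ref{whole}}
We repeat the argument with $U=a=\St(t)u_0$, $v=0$, $g=0$ and $\M$ replaced by zero, using the first setting of Theorem~\ref{linear}. The solution is therefore global. By~\cite{gip}, any global solution in $C(\R^+;\dot H^{\frac12}(\R^3))$ tends to zero in that space at infinity, and we conclude as above.\ef

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}

We shall add one frequency scale at a time, so that no estimate involving all the scales of the solution is needed. This way of composing small time limits is borrowed from control theory (see for instance~\cite{as}).

Let $\cV$ be the space of real, smooth, mean free, divergence free vector fields on $\TT^3$, and let $\cP$ be the subspace of trigonometric polynomials. For $\cE\subset\cV$, we denote by $\cE^\sharp$ the set of $w$ in $\cV$ with the following property: for all positive $s$ and $\eps$, some solution of $(NS)$ with data in $\cE$ is smooth up to a time $t_0\in[0,\eps]$ and satisfies $\|u(t_0)-w\|_{H^s}\le\eps$. The set $\cE^\sharp$ contains $\cE$ and is closed in $C^\infty$. Moreover
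\begin{equation}\label{trans}
\cE_1\subset\cE_2^\sharp\quad\Longrightarrow\quad\cE_1^\sharp\subset\cE_2^\sharp.
\end{equation}
Indeed, if a solution is smooth on $[0,t_0]$ and $s\ge3$, then the flow at time $t_0$ is defined and continuous on an $H^s$ neighborhood of its data. Theorem~\ref{sharp} states that $(\cP\cap\cI_\infty(A,B))^\sharp=\cV$.

For $h=\sum_k\widehat h(k)e^{ik\cdot x}$ we use, as in~\cite{leilin}, the norms
\[
\|h\|_{\cA^0}=\sum_k|\widehat h(k)|\quad\hbox{and, if $h$ is mean free,}\quad\|h\|_{\cA^{-1}}=\sum_{k\ne0}|k|^{-1}|\widehat h(k)|.
\]
The space $\cA^0$ is a Banach algebra. The operators $\PP$, $\M$, $\Id-\M$ and $\St(t)$ do not increase these norms, and
\begin{equation}\label{wiener}
\|h\|_{B^{-1}_{\infty,2}}\le\|\St(t)h\|_{L^2(\R^+;\cA^0)}\le\|h\|_{\cA^{-1}},\qquad
\|\dive(a\otimes b)\|_{\cA^{-1}}\le\|a\|_{\cA^0}\|b\|_{\cA^0}.
\end{equation}
To keep track of (H1) we set
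\[
\nu(Z)=\bigl\|\M\PP\dive\bigl(\St(t)Z\otimes\St(t)Z\bigr)\bigr\|_{L^1(\R^+;L^2(\TT^2))}.
\]

\subsection{The initial layer created by one wave}

Let $\xi\in\Z^3$ have third component equal to one, and let $\theta$ be a unit vector orthogonal to $\xi$. For a real trigonometric polynomial $a$ and a large integer $N$, we define an element of $\cP$ by
\[
W_N[a]=2N|\xi|\,\PP\bigl(a(x)\cos(N\xi\cdot x)\,\theta\bigr).
\]

\begin{lemma}\label{layer}
For all $w$ in $\cV$ and all large $N_0$,
\[
w-\PP\dive(a^2\theta\otimes\theta)\in\bigl\{w+W_N[a]\ /\ N\ge N_0\bigr\}^\sharp.
\]
Moreover $\nu(W_N[a])\le\|\nabla\M(a^2)\|_{L^2(\TT^2)}+O(N^{-1})$.
\end{lemma}

\head{Proof of Lemma~\ref{layer}}
In this proof the constants depend on $w$, $a$ and $\xi$, but not on $N$. Let $\lam=N|\xi|$ and $V(t)=\St(t)W_N[a]$. The frequencies of $V$ are $k=m\pm N\xi$, with $m$ in the spectrum of $a$. For those frequencies,
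\[
\theta-\frac{(\theta\cdot k)k}{|k|^2}=\theta+O(\lam^{-1})\quad\hbox{and}\quad
e^{-t|k|^2}=e^{-\lam^2t}+O\bigl(\lam^{-1}e^{-\lam^2t/2}\bigr).
\]
So $V$ equals $2\lam e^{-\lam^2t}a\cos(N\xi\cdot x)\theta$, up to an error $O(e^{-\lam^2t/2})$ in $\cA^0$. It follows that
\begin{equation}\label{VV}
V\otimes V=2\lam^2e^{-2\lam^2t}a^2\bigl(1+\cos(2N\xi\cdot x)\bigr)\theta\otimes\theta+E,\qquad\|E(t)\|_{\cA^0}\le C\lam e^{-\lam^2t},
\end{equation}
and the frequencies of $E$ are $O(\lam)$. For large $N$, the operator $\M$ removes the frequencies close to $\pm2N\xi$, and the others lie in a fixed finite set. Integrating~\eqref{VV} in time then gives the bound on $\nu$.

Since $\theta\cdot\xi=0$, we also get from~\eqref{VV} that $\|\dive(V\otimes V)\|_{\cA^0}\le C\lam^2e^{-\lam^2t}$. Hence $\cB(V,V)$ is bounded, uniformly in $t$, $x$ and $N$. Let $u^N=V+R$ be the solution with data $w+W_N[a]$. Then
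\[
R=\St(t)w+\cB(V,V)+2\cB(V,R)+\cB(R,R),
\]
and by~\eqref{oseen} the function $n(t)=\|R(t)\|_{L^\infty}$ satisfies
\[
n(t)\le C+C\int_0^t(t-s)^{-\frac12}\bigl(\lam e^{-\lam^2s/2}n(s)+n(s)^2\bigr)ds.
\]
Let $t_N=\lam^{-1}$. As long as $t\le t_N$ and $n\le\lam^{\frac14}$, the quadratic term contributes at most a constant. The integral $\int_0^t\lam^{\frac12}(t-s)^{-\frac34}e^{-\lam^2s/2}ds$ is bounded uniformly in $t$ and $\lam$, so H\"older's inequality gives
\[
n(t)^3\le C+C\int_0^t\lam^2e^{-\lam^2s/2}n(s)^3ds.
\]
By Gronwall's lemma $n\le C'$, which is less than $\lam^{\frac14}$ for large $N$. By continuity $u^N$ is smooth on $[0,t_N]$, and $n\le C'$ there.

For a smooth divergence free $\zeta$ we have
\[
\int(R(t_N)-w)\cdot\zeta=\int_0^{t_N}\!\!\!\int\Bigl(R\cdot\Delta\zeta+(V\otimes V+V\odot R+R\otimes R):\nabla\zeta\Bigr).
\]
The terms containing $R$ on the right are $O(\lam^{-1})$. By~\eqref{VV}, the other one tends to $\int a^2\theta\otimes\theta:\nabla\zeta$. Also $V(t_N)$ tends to zero uniformly. Thus $u^N(t_N)$ is bounded in $L^\infty$ and converges weakly to $w'=w-\PP\dive(a^2\theta\otimes\theta)$.

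By the local theory in $L^\infty$, the solutions $u^N(t_N+\cdot)$ exist and are uniformly bounded on an interval $[0,\tau]$ independent of $N$. By parabolic regularity they are bounded in $C^k([\delta,\tau]\times\TT^3)$, for all $k$ and all $\delta>0$. Any limit point is a bounded weak solution with data $w'$, and so coincides with the smooth solution $u'$ issued from $w'$. Hence $u^N(t_N+\delta)$ converges to $u'(\delta)$ in $C^\infty$, for each small $\delta>0$. Since $u'(\delta)$ tends to $w'$ in $C^\infty$ as $\delta$ goes to zero, the lemma is proved.\ef

\subsection{One step of the cascade}

We use the following six pairs $(\theta_i,\xi_i)$:
\[
\Bigl(\frac{e_1\pm e_2}{\sqrt2},\,e_3\Bigr),\qquad
\Bigl(\frac{e_1\pm e_3}{\sqrt2},\,e_3\mp e_1\Bigr),\qquad
\Bigl(\frac{e_2\pm e_3}{\sqrt2},\,e_3\mp e_2\Bigr).
\]
The matrices $\theta_i\otimes\theta_i$ form a basis of the symmetric matrices. We extend the list periodically in $i$, and write $W^i_N$ for the wave built on the $i$-th pair. A \emph{$(K,L)$-ladder of length $J$} is a sum of shear flows
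\[
\Pi=\sum_{j=1}^JW^j_{N_j}[K]=\sum_{j=1}^J2KN_j|\xi_j|\cos(N_j\xi_j\cdot x)\,\theta_j,\quad\hbox{with}\quad N_{j+1}\ge LN_j.
\]

\begin{prop}\label{step}
There is a constant $C_2$ with the following property. Let $w\in\cV$, $\rho\in\cP$, $L\ge8$ and $N_0\ge1$, and let $K>0$ satisfy $K^2\ge C_2\|\rho\|_{\cA^{-1}}$. Then $w+\rho$ belongs to $\cE^\sharp$, where $\cE$ is the set of fields $w+\Pi+\rho'$ such that

\noindent{\rm(a)} $\Pi$ is a $(K,L)$-ladder of length six;

\noindent{\rm(b)} $\rho'\in\cP$ and $\|\rho'\|_{\cA^{-1}}\le C_2K^{-1}\|\rho\|_{\cA^{-1}}$;

\noindent{\rm(c)} all the frequencies $k$ of $\Pi$ and $\rho'$ satisfy $|k_3|\ge N_0$;

\noindent{\rm(d)} if $\M\rho=0$, then $\nu(\Pi+\rho')\le1$.
\end{prop}

\head{Proof of Proposition~\ref{step}}
We define trigonometric polynomials $\sigma_i$ by
\[
(-\Delta)^{-1}\bigl(\nabla\rho+{}^t\nabla\rho\bigr)=\sum_{i=1}^6\sigma_i\,\theta_i\otimes\theta_i.
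\]
The divergence of this tensor is $-\rho$. We choose the universal constant $C_2$ so that $\sum_i\|\sigma_i\|_{\cA^0}\le\frac14C_2\|\rho\|_{\cA^{-1}}$, which is at most $K^2/4$. The functions $\alpha_i=(K^2+\sigma_i)^{\frac12}$ are then smooth. Expanding the square root in the algebra $\cA^0$, we have
\[
\|\alpha_i-K\|_{\cA^0}\le K^{-1}\|\sigma_i\|_{\cA^0},\qquad\hbox{and}\qquad\rho=-\sum_{i=1}^6\PP\dive(\alpha_i^2\theta_i\otimes\theta_i).
\]
Let $a_i$ be the truncation of the Fourier series of $\alpha_i$ to $|k|\le\ell$, and set $\rho_i=-\PP\dive(a_i^2\theta_i\otimes\theta_i)$. As $\ell$ goes to infinity, $\sum_i\rho_i$ tends to $\rho$ in $C^\infty$. Since $\cE^\sharp$ is closed, it is enough to prove that it contains $w+\sum_i\rho_i$ for each large $\ell$. If $\M\rho=0$, then $\M(\alpha_i^2)=K^2$, so in that case we may assume that $\sum_i\|\nabla\M(a_i^2)\|_{L^2(\TT^2)}\le\frac12$.

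Fix such an $\ell$. For integers satisfying
\begin{equation}\label{adm}
N_1\ge N_\star\quad\hbox{and}\quad N_{i+1}\ge LN_i,
\end{equation}
we write
\[
\sum_{i=1}^6W^i_{N_i}[a_i]=\Pi+\rho',\qquad\Pi=\sum_{i=1}^6W^i_{N_i}[K],\qquad\rho'=\sum_{i=1}^6W^i_{N_i}[a_i-K].
\]
Property (a) is clear. If $N_\star$ is large, the frequencies of the $i$-th terms satisfy $|k|\ge N_i|\xi_i|/2$ and $N_i/2\le|k_3|\le2N_i$. This gives (c), and also (b) because $\|W^i_{N_i}[a_i-K]\|_{\cA^{-1}}\le4\|a_i-K\|_{\cA^0}$. The six ranges of $|k_3|$ are disjoint, so $\M$ annihilates the product of two different waves. Hence (d) follows from Lemma~\ref{layer}, for large $N_\star$.

We claim that for $0\le j\le6$ and all $N_1,\dots,N_j$ satisfying~\eqref{adm},
\[
w+\sum_{i\le j}W^i_{N_i}[a_i]+\sum_{i>j}\rho_i\in\cE^\sharp.
\]
We have just proved this for $j=6$. To pass from $j$ to $j-1$ we fix $N_1,\dots,N_{j-1}$, apply Lemma~\ref{layer} to the $j$-th wave and use~\eqref{trans}. The case $j=0$ is the desired result.\ef

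\subsection{Conclusion of the proof}

We use Proposition~\ref{step} in two ways: first with $K$ as small as possible, then with $K$ fixed. Let $\cP_\kappa$ be the set of $\rho$ in $\cP$ with $\|\rho\|_{\cA^{-1}}\le\kappa$, and let $\kappa_0=26^2C_2$.

Take $\kappa\ge\kappa_0$, $\rho\in\cP_\kappa$, $w=0$ and $K=(C_2\kappa)^{\frac12}$. The fields given by the proposition satisfy
\[
\|\Pi+\rho'\|_{\cA^{-1}}\le12K+C_2\kappa/K=13(C_2\kappa)^{\frac12}\le\kappa/2.
\]
Thus $\cP_\kappa\subset\cP_{\kappa/2}^\sharp$. By~\eqref{trans} and the density of $\cP$ in $\cV$, we obtain
\begin{equation}\label{ball}
\cP_{\kappa_0}^\sharp=\cV.
\end{equation}

From now on $K=26C_2$, so that $K^2=C_2\kappa_0$ and $C_2/K\le\frac12$. We fix an integer $n\ge3$ and take $L=2^n$. Let $\cE_0=\cP_{\kappa_0}$. For $1\le m\le n$, let $\cE_m$ be the set of fields $\Pi+\rho$, where $\Pi$ is a $(K,L)$-ladder of length $6m$ and
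\[
\rho\in\cP_{2^{-m}\kappa_0},\qquad\M\rho=0,\qquad\hbox{and}\qquad\nu(\Pi+\rho)\le1\ \hbox{ if }m\ge2.
\]
We claim that $\cE_m\subset\cE_{m+1}^\sharp$ for $m<n$. Given $\Pi+\rho$ in $\cE_m$, we apply Proposition~\ref{step} with $w=\Pi$ and $N_0=LN_{6m}$ (with $w=0$ and $N_0=1$ if $m=0$). It provides fields $\Pi+\Pi'+\rho'$. By (a), (b) and (c), $\Pi+\Pi'$ is a ladder of length $6m+6$, and $\rho'$ belongs to $\cP_{2^{-m-1}\kappa_0}$ with $\M\rho'=0$.

It remains to check the condition on $\nu$ when $m\ge1$. The tensor square of a shear flow is divergence free. The product of a term of $\Pi$ by another term of $\Pi$, or by $\Pi'+\rho'$, has no frequency with $k_3=0$. So $\nu(\Pi+\Pi'+\rho')=\nu(\Pi'+\rho')\le1$ by (d). The claim is proved, and with~\eqref{trans} and~\eqref{ball} it gives
\begin{equation}\label{all}
\cE_n^\sharp=\cV.
\end{equation}

Let us compute the parameters $A$ and $B$ of a field $u_0=\Pi+\rho$ in $\cE_n$. We have $\overline u_0=0$ and $\|f\|_{L^1(\R^+;L^2)}=\nu(u_0)\le1$. Let $\Pi_j(t)$ be the heat flow of the $j$-th term of $\Pi$, and let $\lam_j=N_j|\xi_j|$. Then
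\[
\int_0^\infty\|\Pi_i(t)\|_{\cA^0}\|\Pi_j(t)\|_{\cA^0}\,dt=\frac{4K^2\lam_i\lam_j}{\lam_i^2+\lam_j^2}\lesssim L^{-|i-j|},
\qquad\|\St(t)\rho\|_{L^2(\R^+;\cA^0)}\lesssim2^{-n}.
\]
Summing over $i$ and $j$, we find
\[
\|u_0\|_{B^{-1}_{\infty,2}}\le\|u_F\|_{L^2(\R^+;\cA^0)}\lesssim n^{\frac12}.
\]
In the nonlinear term the diagonal contributions $\Pi_j\cdot\nabla\Pi_j$ vanish. So by~\eqref{wiener},
\[
\|u_F\cdot\nabla u_F\|_{L^1(\R^+;\cA^{-1})}\lesssim nL^{-1}+n^{\frac12}2^{-n}\lesssim n2^{-n}.
\]
The field $u_{2D}=\cD f+\cB(u_{2D},u_{2D})$ is smooth up to $t=0$. By~\eqref{wiener} and Minkowski's inequality, the continuous function $\beta(T)=\|u_{2D}\|_{L^2([0,T];\cA^0)}$ satisfies $\beta\le Cn2^{-n}+\beta^2$. Since $\beta(0)=0$, we have $\beta\le2Cn2^{-n}$ if $n$ is larger than a universal constant. Using~\eqref{wiener} again,
\[
\|F\|_{L^1(\R^+;B^{-1}_{\infty,2})}\le\|F\|_{L^1(\R^+;\cA^{-1})}\lesssim n^{\frac32}2^{-n}.
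\]
We have shown that there is a universal constant $C_3$ such that, for large $n$,
\[
\cE_n\subset\cP\cap\cI_\infty\bigl(C_3n^{\frac12},\,C_3n^{\frac32}2^{-n}\bigr).
\]
Given $A$ and $B$ satisfying~\eqref{large}, let $n$ be the integer part of $A^2/C_3^2$. If $C_1$ is large enough, then $n$ is large and $C_3n^{\frac32}2^{-n}\le e^{-A^2/C_1}\le B$. Theorem~\ref{sharp} follows from~\eqref{all}.\ef

\subsection{Proof of Corollary~\ref{blow}}\label{seccol}

To prove (i), take $w=\kappa\cos(x_3)e_1$ with $\kappa$ large. It generates the solution $e^{-t}w$, which tends to zero. By continuous dependence and the small data theorem, all data close enough to $w$ in $H^3$ generate global solutions, which stay close to $e^{-t}w$ on $[0,1]$. For $s=3$ and small $\eps$, the solution given by Theorem~\ref{sharp} is therefore global, and $\|u(1)\|_{L^\infty}\ge\kappa/3$.

\medskip
To prove (ii) we use the following result of OpenAI~\cite[Theorem 1.1]{openai}, of which Z.~Lei and X.~Ren give a simplified proof in~\cite{leiren}.

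\smallskip\noindent{\sl There are a force in $C_c^\infty(]0,\infty[\times\R^3)$ and a smooth solution of the forced Navier-Stokes equations on $[0,1[\times\R^3$, with velocity and pressure supported in a fixed compact set, such that the velocity is unbounded as $t$ tends to one.}

\smallskip
We rescale that solution so that all the supports lie in one cell, and we periodize it. A compactly supported divergence free field has zero integral. So we obtain a solution $V$ on some interval $[0,T[$, with values in $\cV$ and unbounded near $T$. Its force $g_0$ is smooth on $\R^+\times\TT^3$, and we may take it mean free and divergence free.

Choose $\delta<\min(T,\frac14)$ such that $\|g_0\|_{L^1([T-\delta,T+\delta];H^s)}\le\eps/3$. Theorem~\ref{sharp} gives a solution $u$ of $(NS)$ with data in $\cI_\infty(A,B)$, and a time $t_0\le\frac14$, such that $\|u(t_0)-V(T-\delta)\|_{H^s}\le\eps/3$. We translate $V$ and $g_0$ in time so that $T-\delta$ becomes $t_0$.

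For small $\eta>0$, let $\chi(t)$ be smooth and nonincreasing, equal to one for $t\le t_0+\eta$ and to zero for $t\ge t_0+2\eta$. The field $\chi u+(1-\chi)V$ has the same initial data as $u$, and it blows up at time $t_0+\delta$. It solves the equations with a smooth mean free force $g$, which vanishes for $t\le t_0+\eta$ and equals $g_0$ on $[t_0+2\eta,t_0+\delta[$. In between, $g-\chi'(u-V)$ is bounded in $H^s$ uniformly in $\eta$. We extend $g$ by cutting off $g_0$ smoothly in $]t_0+\delta,t_0+2\delta[$. Then $g$ is admissible and $\|g\|_{L^1(\R^+;H^s)}\le2\eps/3+O(\eta)$, which is less than $\eps$ for small $\eta$.\ef

\begin{thebibliography}{99}\small

\bibitem{as} A.~Agrachev and A.~Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, {\it J. Math. Fluid Mech.} {\bf 7} (2005), 108--152.

\bibitem{bp} J.~Bourgain and N.~Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, {\it J. Funct. Anal.} {\bf 255} (2008), 2233--2247.

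\bibitem{cmp} M.~Cannone, Y.~Meyer and F.~Planchon, Solutions auto-similaires des \'equations de Navier-Stokes, {\it S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole polytechnique, 1993--1994.

\bibitem{cg1} J.-Y.~Chemin and I.~Gallagher, On the global wellposedness of the 3-D Navier-Stokes equations with large initial data, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 39} (2006), 679--698.

\bibitem{cg2} J.-Y.~Chemin and I.~Gallagher, Wellposedness and stability results for the Navier-Stokes equations in $\R^3$, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 599--624.

\bibitem{cgp} J.-Y.~Chemin, I.~Gallagher and M.~Paicu, Global regularity for some classes of large solutions to the Navier-Stokes equations, {\it Ann. of Math.} {\bf 173} (2011), 983--1012.

\bibitem{cp} M.~P.~Coiculescu and S.~Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.

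\bibitem{dls} C.~De Lellis and L.~Sz\'ekelyhidi, Dissipative continuous Euler flows, {\it Invent. Math.} {\bf 193} (2013), 377--407.

\bibitem{fujii} M.~Fujii, Global solutions to the Navier-Stokes equations with large vertical velocities in $\dot B^{-1}_{\infty,\sigma}(\R^3)$, arXiv:2607.04918.

\bibitem{fk} H.~Fujita and T.~Kato, On the Navier-Stokes initial value problem I, {\it Arch. Rational Mech. Anal.} {\bf 16} (1964), 269--315.

\bibitem{gallagher} I.~Gallagher, The tridimensional Navier-Stokes equations with almost bidimensional data: stability, uniqueness, and life span, {\it Internat. Math. Res. Notices} (1997), 919--935.

\bibitem{gip} I.~Gallagher, D.~Iftimie and F.~Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, {\it Ann. Inst. Fourier} {\bf 53} (2003), 1387--1424.

\bibitem{iftimie} D.~Iftimie, The 3D Navier-Stokes equations seen as a perturbation of the 2D Navier-Stokes equations, {\it Bull. Soc. Math. France} {\bf 127} (1999), 473--517.

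\bibitem{kato} T.~Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, {\it Math. Z.} {\bf 187} (1984), 471--480.

\bibitem{kt} H.~Koch and D.~Tataru, Well-posedness for the Navier-Stokes equations, {\it Adv. Math.} {\bf 157} (2001), 22--35.

\bibitem{krz} I.~Kukavica, W.~Rusin and M.~Ziane, Solutions of the Navier-Stokes equations for large oscillatory data, {\it Adv. Differential Equations} {\bf 18} (2013), 549--586.

\bibitem{leilin} Z.~Lei and F.~Lin, Global mild solutions of Navier-Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 64} (2011), 1297--1304.

\bibitem{leiren} Z.~Lei and X.~Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{lemarie} P.-G.~Lemari\'e-Rieusset, {\it Recent developments in the Navier-Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\it Acta Math.} {\bf 63} (1934), 193--248.

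\bibitem{openai} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{palasek} S.~Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, arXiv:2509.18595.

\end{thebibliography}

\end{document}
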